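\documentclass[10pt]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[matrix,arrow]{xy}
\usepackage{hyperref}

\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Lemma}[Prop]{Lemma}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{ThmD}{Theorem D}
\theoremstyle{remark}
\newtheorem*{Rmk}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\CI}{\langle\mathcal{CI}\rangle}
\newcommand{\adj}{[\tfrac{1}{2}]}
\newcommand{\id}{\mathrm{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\tmin}{\otimes_{\min}}

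\title{On the Relation between K- and L-Theory of Banach Crossed Products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{K- and L-theory, Banach $*$-algebras, unconditional completions, assembly maps}

\begin{document}

\begin{abstract}
We extend the integral comparison between topological $K$-theory and algebraic $L$-theory from $C^*$-algebras to Banach crossed products, in which self-adjoint elements may have non-real spectrum. Let $G$ be a countable group which embeds coarsely into Hilbert space and acts on a separable real $C^*$-algebra, or more generally on a separable hermitian Banach $*$-algebra. For the $\ell^1$-crossed product $B$, and for every other unconditional completion, we construct a natural equivalence $k(B)\otimes_{ko}L\R\simeq L(B)$. For $\ell^1$ the result holds for all filtered colimits of such groups. We deduce a description of all $L$-groups of $B$ in terms of its $K$-groups. For coarsely embeddable $G$ we also show that the $L$-theoretic Farrell-Jones conjecture for $\R G$ holds after inverting $2$ if and only if the completion $\R G\to\ell^1(G)$ induces an equivalence on $L\adj$.
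\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
A Banach $*$-algebra $B$ has a topological $K$-theory spectrum $K(B)$, with connective cover $k(B)$, and a projective algebraic $L$-theory spectrum $L(B)$. For $C^*$-algebras the relation between them is understood. Karoubi, Miller and Rosenberg \cite{Karoubi,Miller,Rosenberg} showed that the $K$- and $L$-groups of a complex $C^*$-algebra are isomorphic. Land and Nikolaus \cite{LN} constructed a natural map $\tau\colon k\to L$ on complex $C^*$-algebras and a natural equivalence $K\adj\simeq L\adj$ on real ones. Land, Nikolaus and Schlichting \cite[Theorem A]{LNS} then extended $\tau$ to a lax symmetric monoidal transformation on real $C^*$-algebras $A$ and proved that
\begin{equation}\label{formula}
 k(A)\otimes_{ko}L\R\longrightarrow L(A)
\end{equation}
is an equivalence. For an arbitrary Banach $*$-algebra they determined the $2$-adic completion of $L$-theory \cite[Theorem C]{LNS}. This leaves $L\adj$ undetermined.

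The algebras of most interest beyond $C^*$-algebras come from the factorisation
\[ \R G\longrightarrow \ell^1(G)\longrightarrow C^*_r(G), \]
whose three terms are the subjects of the conjectures of Farrell-Jones, Bost and Baum-Connes. The proof of \eqref{formula} starts from the decomposition of a hermitian form into a positive and a negative definite part, which is obtained by spectral calculus. This is not available over $\ell^1(G)$: if $G$ is not amenable, the complex algebra $\ell^1(G)$ contains self-adjoint elements with non-real spectrum \cite{SW}. Thus a form over $\ell^1(G)$ has no evident signature in $K_0(\ell^1(G))$. We show that \eqref{formula} nevertheless holds for a large class of such algebras.

\subsection{Statement of results}
Let $G$ be a countable group and let $\A$ be an unconditional completion of its group ring in the sense of Lafforgue, with isometric involution. The main example is $\A=\ell^1$. Definitions are recalled in Section~\ref{algebras}. We call the pair $(G,\A)$ \emph{admissible} if
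\begin{enumerate}
\item[(i)] $G$ embeds coarsely into Hilbert space, or
\item[(ii)] $\A=\ell^1$ and $G$ is a filtered colimit of countable groups which embed coarsely into Hilbert space. The structure maps need not be injective.
\end{enumerate}
Condition (i) holds for all exact groups, in particular for amenable groups, hyperbolic groups and linear groups \cite{GHW}. A Banach $*$-algebra $C$ is \emph{hermitian} if all self-adjoint elements of its complexification have real spectrum. Every $C^*$-algebra is hermitian. We write $C^*(C)$ for the enveloping $C^*$-algebra and $\A(G,C)$ for the crossed product.

\begin{ThmA}
Let $(G,\A)$ be admissible. For separable real hermitian $G$-Banach $*$-algebras $C$ there is a natural $ko$-linear map
\[ \tau\colon k(\A(G,C))\longrightarrow L(\A(G,C)) \]
which is compatible with the transformation $\tau$ of \cite{LNS} under $\A(G,C)\to C^*(C)\rtimes_rG$. This property determines the natural transformation up to homotopy. The induced map
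\[ k(\A(G,C))\otimes_{ko}L\R\longrightarrow L(\A(G,C)) \]
is an equivalence.
\end{ThmA}

For the trivial group and a $C^*$-algebra $C$ this is \eqref{formula}, which we use in the proof. Theorem A applies, for instance, to $\ell^1(\mathrm{SL}_n(\Z))$ for all $n$. It cannot be obtained by showing that $\A(G,C)$ has the $K$-theory of the reduced crossed product. Indeed, the counterexamples of \cite{HLS} to the Baum-Connes conjecture with coefficients include colimits of hyperbolic groups, see \cite{BEL}.

On homotopy groups we obtain the following. Here $\eta$ is the generator of $K_1(\R)$.

\begin{ThmB}
For $B=\A(G,C)$ as in Theorem A there are natural isomorphisms
\begin{align*}
L_0(B)&\cong K_0(B), & L_1(B)&\cong\coker\big(\eta\colon K_0(B)\to K_1(B)\big),\\
L_3(B)&\cong K_7(B), & L_2(B)&\cong\ker\big(\eta\colon K_6(B)\to K_7(B)\big),
\end{align*}
and a natural equivalence $K(B)\adj\simeq L(B)\adj$. If $C$ is complex, then $L_n(B)\cong K_n(B)$ for all $n$.
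\end{ThmB}

Both theorems follow from a statement about arbitrary Banach $*$-algebras. We call a $*$-homomorphism a \emph{$KL$-equivalence} if it induces equivalences on $K$ and on $L$.

\begin{ThmC}
Let $(G,\A)$ be admissible and let $f\colon C\to C'$ be an equivariant $*$-homomorphism of complex $G$-Banach $*$-algebras. If $C\rtimes F\to C'\rtimes F$ is a $KL$-equivalence for every finite subgroup $F\subseteq G$, then so is $\A(G,C)\to\A(G,C')$.
\end{ThmC}

Land and Nikolaus asked whether $\R G\to C^*_r(G)$ induces an equivalence on $L\adj$, and related this question to the Farrell-Jones and Baum-Connes conjectures taken together \cite[Section 5]{LN}. For unconditional completions only the first of these conjectures is involved.

\begin{ThmD}
Suppose that $G$ embeds coarsely into Hilbert space. Then the composite
\[ L\R^G_*(\underline{E}G)\adj\xrightarrow{\ \mathrm{FJ}\ }L_*(\R G)\adj\longrightarrow L_*(\A(G,\R))\adj \]
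is an isomorphism. In particular, the Farrell-Jones map is an isomorphism after inverting $2$ if and only if $L_*(\R G)\adj\to L_*(\ell^1(G,\R))\adj$ is an isomorphism.
\end{ThmD}

We comment on the proof and its sources. The $K$-theoretic half of Theorem C is a form of the Bost conjecture. We need it at the prime $2$ and prove it along with the $L$-theoretic half, which is our real concern. Lafforgue \cite{Lafforgue,LafforgueICM} proved the Bost conjecture with $C^*$-coefficients for several classes of groups, including hyperbolic groups and closed subgroups of reductive Lie groups. From him we take the use of de Rham complexes with supremum norms and of representations of small exponential growth. Our complex lives on the simplex of probability measures on $G$, with the Fisher metric. Markov maps do not expand this metric, a classical fact \cite{Cencov}, and this gives estimates which are uniform in the degree of a form. They allow us to pass to coefficients in a compact convex $G$-space. There the theorem of Higson-Kasparov and Tu \cite{HK,Tu} applies, as in the injectivity proofs of Higson \cite{Higson} and Skandalis-Tu-Yu \cite{STY}.

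The complex is not self-dual, so it does not act on $L$-theory. We remedy this by replacing each algebra $B$ of operators by $B\otimes\overline{B}{}^{\mathrm{op}}$ with the flip involution. This is a version for algebras of the multiplicative hyperbolic form of Bartels and L\"uck \cite{BL}. The passage to colimits of groups follows \cite{BEL}.

Some assumption on $C$ is necessary in Theorem A, since $\R\times\R$ with the involution exchanging the factors has trivial $L$-theory. We have not been able to remove the assumption on $G$. It is used only in Proposition~\ref{vanishing}, and Sections~\ref{prelims} and~\ref{transfer} are valid for all countable groups.

\subsection{Organisation of the paper}
Section~\ref{prelims} collects the properties of $K$- and $L$-theory of Banach algebras that we need. In Section~\ref{transfer} we construct the de Rham complex and the resulting transfer. Theorems C and A are proved in Section~\ref{construction}, and Theorems B and D in Section~\ref{applications}.

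\section{Preliminaries about $K$- and $L$-theory}\label{prelims}

\subsection{Banach algebras and crossed products}\label{algebras}
Algebras are complex unless they are called real, and they need not be unital. We write $B^+$ for the unitalisation. Homomorphisms are bounded. Involutions are isometric and, on complex algebras, conjugate linear. Groups act by isometric automorphisms, which preserve the involution if there is one. A homotopy is a homomorphism $B\to C([0,1],B')$. For Banach spaces, $\otimes$ denotes the completed projective tensor product. The spatial tensor product of $C^*$-algebras is written $\tmin$.

An \emph{unconditional completion} $\A$ is given by an algebra norm on $\C G$ such that $\|f^*\|_\A=\|f\|_\A$, and $\|f\|_\A\le\|f'\|_\A$ whenever $|f|\le|f'|$. For a $G$-Banach algebra $C$, the algebra $\A(G,C)$ is the completion of the algebraic crossed product in the norm
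\[ \Big\|\sum c_g\delta_g\Big\|=\Big\|\sum\|c_g\|\delta_g\Big\|_\A . \]
The norm of $\A$ dominates the reduced norm, because $\|f\|_r^2=\lim_n((f^*f)^n(e))^{1/n}$ and $|f(e)|\le\|f\|_\A$. Hence for a $G$-$C^*$-algebra $A$ there is a natural contraction $\A(G,A)\to A\rtimes_rG$.

We fix a proper length function $\ell$ on $G$. For $s>0$ the norm $\|e^{s\ell}f\|_\A$ defines another unconditional completion, which we call $\A_s$.

\subsection{$L$-theory of Banach $*$-algebras}
The following lemma reduces all our statements to two theories with good excision properties.

\begin{Lemma}\label{detect}
A $*$-homomorphism of real or complex Banach $*$-algebras which induces isomorphisms on $K_*$ and $L_*\adj$ is a $KL$-equivalence. A $*$-homomorphism of real Banach $*$-algebras is a $KL$-equivalence if its complexification is one.
\end{Lemma}
\begin{proof}
By \cite[Theorem C]{LNS}, the natural map $L(B)\to k(B)^{tC_2}$ is a $2$-adic equivalence for every Banach $*$-algebra $B$. So the map induced on $L$ is an equivalence both modulo $2$ and after inverting $2$. This proves the first claim. Complexification detects isomorphisms on $K_*$ by \cite{KaroubiDescent}. Moreover $L(B)\adj$ is a natural retract of $L(B\otimes_\R\C)\adj$, since extension followed by restriction of scalars is multiplication by $2$, see the proof of \cite[Proposition 5.3]{LN}. The second claim follows.
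\end{proof}

From now on, $H$ denotes one of the following two functors to graded abelian groups: $K_*$ on Banach algebras, or $L_*\adj$ on Banach $*$-algebras. In the first case all conditions concerning involutions are to be ignored.

\begin{Prop}\label{properties}
The functor $H$ has the following properties.
\begin{enumerate}
\item It is homotopy invariant and sends extensions to long exact sequences.
\item Let $M$ be a full matrix algebra with any involution, and $q\in M$ a self-adjoint idempotent of rank one. Then $b\mapsto b\otimes q$ induces an isomorphism $H(B)\to H(B\otimes M)$.
\item If $B$ is the product of two ideals which the involution exchanges, then $L_*(B)\adj=0$.
\end{enumerate}
\end{Prop}
\begin{proof}
For $K$-theory this is standard. Exactness of $L\adj$ is \cite[Corollary 4.5]{LN}. By \cite[Proposition 3.2]{LNS}, $L(B)$ is equivalent to the realisation of $L(C(\Delta^\bullet,B))$. A homotopy induces a simplicial homotopy, so $L$ is homotopy invariant. For unital algebras, (2) is Morita invariance and (3) holds because every Poincar\'e object is hyperbolic. The non-unital cases follow by exactness, after adjoining a unit to $B$ in (2) and to each factor in (3).
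\end{proof}

In particular $H$ preserves finite products. The next lemma is a variant of Karoubi's density theorem; compare \cite{Talbi} for hermitian $K$-theory. We write $r(a)$ for the spectral radius.

\begin{Lemma}\label{density}
\begin{enumerate}
\item Let $(B_i,\varphi_{ji})$ be a directed system with contractive structure maps, and let $\varphi_i\colon B_i\to B$ be compatible maps whose images have dense union. Suppose that $\|\varphi_i(b)\|=\lim_j\|\varphi_{ji}(b)\|$ for all $b\in B_i$. Then $\colim H(B_i)\cong H(B)$.
\item Let $\varphi\colon B_0\to B$ be a $*$-homomorphism with dense image in a $C^*$-algebra. Suppose that $r(a)\le\|\varphi(a)\|$ for all square matrices $a$ over $B_0^+$. Then $H(B_0)\cong H(B)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We regard (2) as a system with one index. Both hypotheses are inherited by suspensions. For (1) this follows from Dini's theorem. For (2) it holds because the spectrum of a continuous function on a compact space is the union of the spectra of its values. By Proposition~\ref{properties} and periodicity it is therefore enough to treat $K_0$ and $L_0$ of the unitalisations. In both cases, a matrix over $B_i^+$ whose image over $B^+$ has small norm has small spectral radius after increasing $i$.

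Let $R$ be a unital Banach $*$-algebra. Put $a^\sharp=Ja^*J$ for $a\in M_{2n}(R)$, where $J=\mathrm{diag}(1,-1,\dots,1,-1)$. Every nonsingular hermitian form is an orthogonal summand of some $(R^{2n},J)$. So isometry classes of forms are classes of idempotents $p=p^\sharp$, where $p\sim q$ if $p=v^\sharp v$ and $q=vv^\sharp$ for some $v$. The binomial series gives the following two facts.
\begin{enumerate}
\item[(a)] If $a=a^\sharp$ and $r(a^2-a)<\frac14$, then $\frac12+(a-\frac12)(1+4(a^2-a))^{-1/2}$ is a $\sharp$-self-adjoint idempotent.
\item[(b)] If $w=qwp$, and $w^\sharp w-p$ and $ww^\sharp-q$ have spectral radius less than $1$, then $p\sim q$ by means of $v=w(1-p+w^\sharp w)^{-1/2}$.
\end{enumerate}
Given $p$ over $B^+$, approximate it by the image of some $a=a^\sharp$. By (a) we find an idempotent over some $B_i^+$ whose image $q$ is close to $p$, and $p\sim q$ by (b) with $w=qp$. If $p$ and $q$ over $B_i^+$ become equivalent over $B^+$, approximate the equivalence by a matrix $w=qwp$ over some $B_j^+$ and apply (b). Thus the monoid of forms over $B^+$ is the colimit of those over the $B_i^+$. The same argument without $\sharp$, approximating an isomorphism and its inverse, applies to projective modules. Since $L_0$ is the Grothendieck group of forms modulo the hyperbolic ones, the lemma follows.
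\end{proof}

Part (1) applies to a directed family of closed subalgebras with dense union. It also applies to the algebras $\A_s(G,C)$ for $s\to0$, with $B=\A(G,C)$, and to $\ell^1(G_i,C)\to\ell^1(G,C)$ when $G=\colim G_i$. In the last two cases the norm condition is clear for finitely supported elements, and these are dense.

We abbreviate $H^G(C)=H(\A(G,C))$.

\begin{Lemma}\label{orbits}
Let $X$ be a $G$-set with finite stabilisers. Suppose that $C$ contains closed $*$-ideals $C_x$, $x\in X$, with dense sum, such that $gC_x=C_{gx}$ and $C_xC_y=0$ for $x\ne y$. Suppose also that each $C_x$ is the image of a bounded projection which annihilates the others. Then
\[ \bigoplus_{[x]\in G\backslash X}H(C_x\rtimes G_x)\xrightarrow{\ \cong\ }H^G(C). \]
If $C$ is a $C^*$-algebra, the same holds for $H(C\rtimes_rG)$.
\end{Lemma}
\begin{proof}
For finite $X'\subseteq X$, consider the sum of the spaces $C_x\delta_g$ with $x,g^{-1}x\in X'$. There are finitely many summands, and the sum is a closed $*$-subalgebra of either crossed product. These subalgebras have dense union. If $X'$ meets the orbit of $x$ in the points $g_1x,\dots,g_nx$, this orbit contributes a factor $M_n(C_x\rtimes G_x)$, embedded by $(b_{ij})\mapsto\sum\delta_{g_i}b_{ij}\delta_{g_j}^{-1}$. Now apply Proposition~\ref{properties}(2) and Lemma~\ref{density}(1).
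\end{proof}

\subsection{The hermitian square}
Let $B$ be a Banach algebra, without involution. Let $B^\dagger=\{b^\dagger\mid b\in B\}$ be its conjugate opposite algebra, so that $(bc)^\dagger=c^\dagger b^\dagger$ and $(zb)^\dagger=\bar zb^\dagger$. Then $B\otimes B^\dagger$ is a Banach $*$-algebra with $(b\otimes c^\dagger)^*=c\otimes b^\dagger$. We set
\[ T(B)=B\ \text{ if }H=K_*,\qquad T(B)=B\otimes B^\dagger\ \text{ if }H=L_*\adj. \]
In both cases $T(\C)=\C$. For an invertible element or multiplier $u$ of $B$ we put $\widehat u=u$ in the first case and $\widehat u=u\otimes(u^{-1})^\dagger$ in the second. The map $u\mapsto\widehat u$ is multiplicative, and conjugation by $\widehat u$ is $T(\mathrm{Ad}\,u)$. The point of the construction is that in the second case $\widehat u$ is unitary, whatever $u$ is.

\begin{Lemma}\label{square}
Fix a $G$-Banach $*$-algebra $C$. The functor $\Phi_C(B)=H^G(C\otimes T(B))$ on $G$-Banach algebras has the following properties.
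\begin{enumerate}
\item It is homotopy invariant.
\item It sends extensions which have a bounded linear section to long exact sequences.
\item It inverts the corner embeddings $B\to M_n(B)$.
\item Let $(B_i)$ be a directed family of invariant closed subalgebras of $B$ with dense union, each complemented as a Banach space. Then $\colim\Phi_C(B_i)\cong\Phi_C(B)$.
\end{enumerate}
The same holds for the functor $\Psi_C(B)=H^G(C\otimes B)$ on $G$-Banach $*$-algebras.
\end{Lemma}
\begin{proof}
The functors $T$, $C\otimes-$ and $\A(G,-)$ preserve uniformly bounded, pointwise continuous families of homomorphisms. They also preserve complemented embeddings and dense directed unions. This gives (1) and (4). Part (3) is Proposition~\ref{properties}(2), applied in the case of the square to $M=M_n\otimes M_n^\dagger$ and $q=e_{11}\otimes e_{11}^\dagger$.

The functor $\A(G,C\otimes-)$ preserves linearly split extensions, so (2) needs an argument only for the square. Let $I\to B\to Q$ be linearly split, and let $I'$ be the kernel of $T(B)\to T(Q)$. Writing $B=I\oplus Q$ as a Banach space, we get linearly split extensions
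\[ I'\to T(B)\to T(Q),\qquad T(I)\to I'\to(I\otimes Q^\dagger)\times(Q\otimes I^\dagger). \]
The involution exchanges the two factors of the last algebra, and this remains so after applying $\A(G,C\otimes-)$. By Proposition~\ref{properties}(3), $H^G(C\otimes T(I))\cong H^G(C\otimes I')$. The first extension now gives (2).
\end{proof}

We record two consequences. First, $\Phi_C$ preserves finite products. Hence, if $f$ and $f'$ are homomorphisms whose images annihilate each other, then $(f+f')_*=f_*+f'_*$. Second, for a Banach space $W$ let $\calK(W)$ be the algebra of \emph{approximable} operators, that is, of norm limits of operators of finite rank. We give it the trivial action. Every idempotent $p$ of rank one induces an isomorphism
\begin{equation}\label{stable}
 \Phi_C(\C)\xrightarrow{\ \cong\ }\Phi_C(\calK(W)).
\end{equation}
To see this, apply (3) and (4) to the matrix algebras $q\calK(W)q$, where $q$ runs through the idempotents of finite rank with $qp=pq=p$. Every finite set of operators of finite rank lies in one of these algebras.

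\subsection{KK-theory}\label{KK}
Let $\KK^G$ be the Kasparov category of separable $G$-$C^*$-algebras. We use the following results.
\begin{enumerate}
\item[(KK1)] Every homotopy invariant, split exact and stable functor to abelian groups factors through $\KK^G$. Here stable means that $B\tmin\calK(\calH)\to B\tmin\calK(\calH\oplus\calH')$ is inverted for all non-zero separable $G$-Hilbert spaces $\calH,\calH'$. Every morphism of $\KK^G$ is a composite of $*$-homomorphisms and inverses of $*$-homomorphisms. See \cite{Thomsen,Meyer}.
\item[(KK2)] Let $\CI$ be the localising subcategory generated by the algebras induced from finite subgroups. It is closed under $A\tmin-$. A morphism is a \emph{weak equivalence} if it is invertible in $\KK^F$ for all finite $F\subseteq G$, and an object is \emph{weakly contractible} if it is zero in all these categories. There is a weak equivalence $P\to\C$, the Dirac morphism, with $P\in\CI$ \cite{MN}. In fact $P$ lies in the localising subcategory generated by the algebras $C_0(G/F)$ with $F$ finite \cite[Section 9]{MN}. The map $K_*(P\rtimes_rG)\to K_*(C^*_r(G))$ is the Baum-Connes assembly map \cite{MN}.
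\item[(KK3)] Let $Z$ be a compact metrisable $G$-space such that the groupoid $Z\rtimes G$ carries a proper continuous function of conditionally negative type. Then $P\tmin C(Z)\to C(Z)$ is invertible in $\KK^G$, so that $C(Z)\in\CI$. This is Tu's theorem \cite{Tu} in the form of \cite[Theorem 8.5]{MN}.
\end{enumerate}
The Dirac morphism also exists over $\R$, and its complexification is the complex one \cite{MN}. After replacing $P$ by an isomorphic object, we may assume that it is given by equivariant $*$-homomorphisms
\begin{equation}\label{dirac}
 P\longrightarrow\calK\longleftarrow\R,
\end{equation}
see \cite{Meyer} and \cite[Section 2]{MN}. Here $\calK$ is the algebra of compact operators on $\R\oplus\ell^2(G\times\mathbb N)$, and the second map is the corner embedding. We use the same letters for the complexifications.

\begin{Lemma}\label{homological}
The restrictions of $\Phi_C$ and $\Psi_C$ to separable $G$-$C^*$-algebras factor through $\KK^G$. They send mapping cone sequences to long exact sequences and preserve countable direct sums.
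\end{Lemma}
\begin{proof}
In view of (KK1) and Lemma~\ref{square}, only stability remains to be checked. Let $w$ be the representation of $G$ on $\calH$. The multipliers $\widehat w_g$ act isometrically on $C\otimes T(B\tmin\calK(\calH))$. So $b\delta_g\mapsto b\widehat w_g\delta_g$ is an isometric isomorphism onto the crossed product formed with the trivial action on $\calH$. It respects involutions and is compatible with inclusions of $G$-Hilbert spaces. For trivial actions, stability follows from Lemma~\ref{square}(3) and (4). For $\Psi_C$ use $w_g$ in place of $\widehat w_g$.
\end{proof}

The functor $B\mapsto H(B\rtimes_rG)$ has the same properties; for $L\adj$ this follows from the natural equivalence $K\adj\simeq L\adj$ on $C^*$-algebras. By (KK1), a natural transformation between such functors is natural on $\KK^G$. The objects on which it is invertible therefore form a localising subcategory, and so do the objects on which one such functor vanishes.

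\section{Construction of the transfer}\label{transfer}

By a \emph{compact convex $G$-space} we mean a non-empty compact convex subset of a Hausdorff locally convex space, with an action of $G$ by affine homeomorphisms. The goal of this section is the following theorem.

\begin{Thm}\label{injective}
Let $G$ be any countable group, $\A$ an unconditional completion, $C$ a $G$-Banach $*$-algebra and $Z$ a compact convex $G$-space. Then the unit $\C\to C(Z)$ induces an injection
\[ H^G(C)=\Phi_C(\C)\longrightarrow\Phi_C(C(Z)). \]
\end{Thm}

\subsection{A de Rham complex}\label{deRham}
For finite $S\subseteq G$ let $\Delta(S)$ be the simplex of probability measures on $S$, and let $Y$ be the union of these simplices. A \emph{$p$-form} on $Y$ is a family of smooth complex valued $p$-forms on the closed simplices $\Delta(S)$ which is compatible with restriction. For $\mu\in Y$ let $T_\mu$ be the space of real functions $v$ on $\supp\mu$ with $\sum v(x)=0$. It carries the Fisher metric
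\[ |v|_\mu^2=\sum_x\frac{v(x)^2}{\mu(x)}. \]
We write $|\omega|_\mu$ for the Hilbert space norm of a form $\omega$ in $\Lambda^pT_\mu^*\otimes\C$. For a $1$-form $\alpha$ and a vector $v$ we have, in every degree,
\begin{equation}\label{CAR}
 |\alpha\wedge\omega|_\mu\le|\alpha|_\mu|\omega|_\mu,\qquad|\iota_v\omega|_\mu\le|v|_\mu|\omega|_\mu.
\end{equation}

A \emph{Markov map} is a map $R\colon Y\to Y$ of the form $R\mu=\sum_x\mu(x)\nu_x$ with $\nu_x\in Y$. For two Markov maps $R_0,R_1$ put $R_a=(1-a)R_0+aR_1$ and define
\[ \big(h(R_0,R_1)\omega\big)_\mu(v_1,\dots,v_{p-1})=\int_0^1\omega_{R_a\mu}(R_0\mu-R_1\mu,R_av_1,\dots,R_av_{p-1})\,da. \]
This is the usual homotopy operator. It preserves smooth forms and satisfies $dh+hd=R_0^*-R_1^*$.

\begin{Lemma}\label{Markov}
For Markov maps $R,R_0,R_1$ and a form $\omega$ of any degree we have
\[ |R^*\omega|_\mu\le|\omega|_{R\mu},\qquad |h(R_0,R_1)\omega|_\mu\le3\,\|R_0\mu-R_1\mu\|_1^{1/2}\sup_{0<a<1}|\omega|_{R_a\mu}. \]
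\end{Lemma}
\begin{proof}
The Cauchy-Schwarz inequality gives $(Rv)(y)^2\le(R\mu)(y)\sum_x\nu_x(y)v(x)^2/\mu(x)$. Dividing by $(R\mu)(y)$ and summing over $y$ shows that $R\colon T_\mu\to T_{R\mu}$ is a contraction. Its exterior powers are then contractions as well.

For $0<a<1$ the vector $v=R_0\mu-R_1\mu$ lies in $T_{R_a\mu}$, and $R_a\mu\ge\min(a,1-a)|v|$ pointwise. Hence $|v|^2_{R_a\mu}\le\|v\|_1/\min(a,1-a)$. The second estimate follows from the first, from \eqref{CAR}, and from $\int_0^1\min(a,1-a)^{-1/2}da=2\sqrt2$.
\end{proof}

Fix $s>0$, and put
\[ \lambda(\mu)=\sum_x\ell(x)\mu(x),\qquad|\omega|=\sup_{\mu\in Y}e^{-s\lambda(\mu)}|\omega|_\mu. \]
Let $\Omega^p$ be the space of $p$-forms for which $|\omega|$ and $|d\omega|$ are finite. For $0<\varepsilon\le1$ let $E^p$ be its completion in the norm
\[ \|\omega\|=\max(|\omega|,\varepsilon|d\omega|). \]
Let $E$ be the $c_0$-sum of the $E^p$. The differential $\partial=\varepsilon d$ has norm at most $1$.

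The group $G$ acts on $Y$ by left translation. This preserves the Fisher metric, and $|\lambda(g\mu)-\lambda(\mu)|\le\ell(g)$. So the operators $u_g=(g^{-1})^*$ form a representation on $E$ which commutes with $\partial$, fixes the constant functions, and satisfies
\begin{equation}\label{growth}
 \|u_g\|\le e^{s\ell(g)}.
\end{equation}

\begin{Prop}\label{parametrix}
\begin{enumerate}
\item The augmented complex $0\to\C\to E^0\to E^1\to\cdots$ has a bounded contraction.
\item There are an integer $m\geq1$ and bounded operators $\tilde h$ and $Q$ on $E$, of degrees $-1$ and $0$, such that
\[ \partial\tilde h+\tilde h\partial=1-Q,\qquad\|\tilde h\|\le4, \]
and such that $Q$ is approximable and vanishes in degrees above $m$.
\end{enumerate}
\end{Prop}
The integer $m$ and the norm of the contraction in (1) depend on $\varepsilon$. What matters is that the bound in (2) does not.
\begin{proof}
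(1) Let $R$ be the constant map with value $\delta_e$. On the segment from $\mu$ to $\delta_e$ we have $\lambda\le\lambda(\mu)$. By Lemma~\ref{Markov}, $R^*$ and $h(\id,R)$ are bounded for $|\cdot|$. The homotopy formula shows that they are also bounded for $\|\cdot\|$. Since $R^*$ is a projection onto the constant functions, the claim follows.

(2) We choose parameters $t\in(0,1)$, $r>0$ and $t'\in(0,1)$, in this order. Let $S=\{x\mid\ell(x)\le r\}$, and let $m\geq1$ be at least the dimension of $\Delta(S)$. Define Markov maps as follows. Put $R_1\mu=(1-t)\mu+t\delta_e$. Let $R_2\mu$ be obtained from $R_1\mu$ by moving all mass outside $S$ to $e$. For $\nu\in\Delta(S)$ put $R_\nu\mu=(1-t')R_2\mu+t'\nu$. Choose a smooth probability density $\rho$ with compact support in the interior of $\Delta(S)$, and set
\[ h=h(\id,R_1)+h(R_1,R_2)+\int h(R_2,R_\nu)\rho(\nu)\,d\nu,\qquad Q=\int R_\nu^*\,\rho(\nu)\,d\nu. \]
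Then $dh+hd=1-Q$.

We estimate the three terms of $h$ for the norm $|\cdot|$. The corresponding segments have $\ell^1$-lengths at most $2t$, $2\lambda(\mu)/r$ and $2t'$. On them, $\lambda$ is at most $\lambda(\mu)$, $(1-t)\lambda(\mu)$ and $\lambda(\mu)+t'r$, respectively. By Lemma~\ref{Markov} the three norms are at most
\[ 3\sqrt{2t},\qquad 3\sup_{\lambda\ge0}\sqrt{2\lambda/r}\;e^{-st\lambda}\le\frac{3}{\sqrt{rst}},\qquad3\sqrt{2t'}\,e^{st'r}. \]
Likewise $|Q\omega|\le e^{st'r}|\omega|$. Taking $t$ small, then $r$ large and then $t'$ small, we achieve $|h\omega|\le\varepsilon|\omega|$ and $|Q\omega|\le2|\omega|$. Put $\tilde h=\varepsilon^{-1}h$. Then $|\tilde h\omega|\le|\omega|$ and
\[ \varepsilon|d\tilde h\omega|=|\omega-Q\omega-hd\omega|\le4\|\omega\|. \]

It remains to examine $Q$. In affine coordinates on $\Delta(S)$, a change of variables shows that on $p$-forms $Q=R_2^*\circ I$, where
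\[ (I\omega)_z=\int_X\kappa(z,y)\,\omega_y\,dy\qquad(z\in\Delta(S)). \]
Here $\kappa(z,y)$ is a constant multiple of $\rho\big((y-(1-t')z)/t'\big)$, and $X=(1-t')\Delta(S)+t'\supp\rho$ is a compact subset of the interior of $\Delta(S)$. In particular $Q=0$ for $p>m$. Restriction from $\Omega^p$ to continuous forms on $X$ is bounded, since on $X$ the Fisher metric is comparable to the Euclidean one. Approximating $\kappa$ by polynomials in the $C^1$-norm, we see that $I$ is a norm limit of operators of finite rank from continuous forms on $X$ to smooth forms on $\Delta(S)$ with the $C^1$-norm. Finally, $R_2^*$ is bounded from the $C^1$-norm to $\|\cdot\|$. This follows from Lemma~\ref{Markov}, because the Fisher metric dominates the Euclidean metric. So $Q$ is approximable.
\end{proof}

Let $V\subseteq E$ be the subcomplex
\[ E^0\to\dots\to E^{m-1}\to\ker(\partial\colon E^m\to E^{m+1}). \]
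It is $G$-invariant. By Proposition~\ref{parametrix}(1) it is complemented in $E$, and $0\to\C\to V$ has a bounded contraction. Let $D$ be the Banach algebra of bounded operators $a$ of degree $0$ on $V$ for which $[\partial,a]$ is approximable. Let $D^0\subseteq D$ be the subalgebra of chain maps. The action on the constant functions is a character $\chi\colon D^0\to\C$. We have $u_g\in D^0$ and $\chi(u_g)=1$.

We write $D_n$, $D_n^0$ and $u_{g,n}$ for these objects when $\varepsilon=1/n$. Let $D_\infty=\prod D_n/\bigoplus D_n$ be the algebra of bounded sequences modulo null sequences. By \eqref{growth} the $u_{g,n}$ define elements $u_{g,\infty}\in D_\infty$.

\begin{Prop}\label{covariant}
For every compact convex $G$-space $Z$ there is a unital contractive homomorphism $\pi\colon C(Z)\to D_\infty$ with $u_{g,\infty}\pi(f)u_{g,\infty}^{-1}=\pi(gf)$.
\end{Prop}
\begin{proof}
Choose $z_0\in Z$, and pull functions back along the equivariant affine map $Y\to Z$, $\mu\mapsto\sum\mu(x)\,xz_0$. A continuous affine function on $Z$ becomes $\mu\mapsto\sum b(x)\mu(x)$ with $b\in\ell^\infty(G)$. By Cauchy-Schwarz, its differential has norm at most $\|b\|_\infty$ at every point. So if $f$ is a polynomial in continuous affine functions, then $c_f=\sup_\mu|df|_\mu$ is finite. By \eqref{CAR}, the operator $M_f$ of multiplication by $f$ on $E$ satisfies
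\[ \|M_f\|\le\|f\|_\infty+\varepsilon c_f,\qquad\|[\partial,M_f]\|\le\varepsilon c_f. \]
Put $M_f'=M_f-\tilde h[\partial,M_f]$, so that $\|M'_f-M_f\|\le4\varepsilon c_f$. Since $[\partial,M_f]$ anticommutes with $\partial$, we get
\[ [\partial,M_f']=[\partial,M_f]-(\partial\tilde h+\tilde h\partial)[\partial,M_f]=Q[\partial,M_f]. \]
This operator is approximable and vanishes on $E^m$. Hence $M'_f$ preserves $V$ and restricts to an element of $D$.

Let $\pi(f)$ be the class of the resulting sequence for $\varepsilon=1/n$. The map $f\mapsto M_f$ is a unital homomorphism with $u_gM_fu_g^{-1}=M_{gf}$, and $M_f'-M_f$ tends to zero. So $\pi$ is a unital covariant homomorphism with $\|\pi(f)\|\le\|f\|_\infty$. By the Stone-Weierstrass theorem it extends to $C(Z)$.
\end{proof}

\subsection{An index lemma}
The next lemma is an analogue of the Hopf trace formula. All algebras of operators in it carry the trivial action of $G$.

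\begin{Lemma}\label{index}
If $x\in\Phi_C(D^0)$ maps to zero in $\Phi_C(D)$, then $\chi_*(x)=0$ in $\Phi_C(\C)$.
\end{Lemma}
\begin{proof}
Using the contraction, write $V^p=W^p\oplus W^{p+1}$ with $W^0=\C$, $W^{m+1}=0$ and $\partial(w,w')=(w',0)$. An operator $a$ of degree $0$ has components
\[ a_p=\begin{pmatrix}\alpha_p&\beta_p\\ \gamma_p&\alpha'_{p+1}\end{pmatrix}. \]
It lies in $D^0$ if and only if all $\gamma_p$ and $\alpha'_{p+1}-\alpha_{p+1}$ vanish, and in $D$ if and only if they are approximable. Let $J\subseteq D$ be the ideal of approximable operators, and put $J^0=J\cap D^0$. Replacing $\gamma_p$ by $0$ and $\alpha_{p+1}'$ by $\alpha_{p+1}$ defines a bounded linear map $\sigma\colon D\to D^0$ with $a-\sigma(a)\in J$.

The algebra $M=\{(a,b)\in D\times D^0\mid a-b\in J\}$ sits in two extensions
\[ J\xrightarrow{\ i_1\ }M\xrightarrow{\ \mathrm{pr}_2\ }D^0,\qquad J^0\xrightarrow{\ i_2\ }M\xrightarrow{\ \mathrm{pr}_1\ }D, \]
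where $i_1(j)=(j,0)$ and $i_2(j)=(0,j)$. The first is split by the diagonal homomorphism $\Delta$, so $i_{1*}$ is injective. The second has the linear section $a\mapsto(a,\sigma(a))$. By assumption $\Delta_*x=i_{2*}y$ for some $y\in\Phi_C(J^0)$. Applying $\mathrm{pr}_2$ shows that $x$ is the image of $y$. On $J^0$ the diagonal is the orthogonal sum of $i_1$ and $i_2$. Hence $\Delta_*x=i_{1*}\bar y+i_{2*}y$, where $\bar y$ is the image of $y$ in $\Phi_C(J)$. It follows that $\bar y=0$.

Put $W=\bigoplus W^p$. Let $y_p\in\Phi_C(\calK(W))$ be the image of $y$ under the homomorphism $\alpha_p\colon J^0\to\calK(W^p)\subseteq\calK(W)$. The homomorphism $J^0\to\calK(W)$, $a\mapsto a_p$, factors through $J$ and therefore annihilates $y$. Scaling $\beta_p$ to zero gives a homotopy from it to the orthogonal sum of $\alpha_p$ and $\alpha_{p+1}$. Thus $y_p+y_{p+1}=0$ for $0\le p\le m$. Since $y_{m+1}=0$, we obtain $y_0=0$. But $\alpha_0=\chi$, so $\chi_*(x)=0$ by \eqref{stable}.
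\end{proof}

\subsection{The proof of Theorem~\ref{injective}}
Let $x\in H^G(C)$ map to zero in $\Phi_C(C(Z))$. By Lemma~\ref{density}(1), there are $s>0$ and a lift $x'\in H(\A_{2s}(G,C))$ of $x$ which maps to zero in $H(\A_{2s}(G,C\otimes T(C(Z))))$. We carry out the constructions of Section~\ref{deRham} for this $s$. By \eqref{growth} we have $\|\widehat u_{g,n}\|\le e^{2s\ell(g)}$. So there are contractive homomorphisms
\[ \psi_n\colon\A_{2s}(G,C)\longrightarrow\A(G,C\otimes T(D_n^0)),\qquad c\,\delta_g\longmapsto(c\otimes\widehat u_{g,n})\delta_g, \]
where $G$ acts trivially on $D_n^0$. In the case of $L$-theory they preserve the involution, because $\widehat u_{g,n}$ is unitary. Since $\chi(u_{g,n})=1$, we have $\chi_*\psi_{n*}(x')=x$.

Put $B_n=\A(G,C\otimes T(D_n))$. The $\psi_n$ define a map $\psi\colon\A_{2s}(G,C)\to\prod B_n$. Its composite with the projection to $\prod B_n/\bigoplus B_n$ factors as
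\[ \A_{2s}(G,C)\to\A_{2s}\big(G,C\otimes T(C(Z))\big)\to\A\big(G,C\otimes T(D_\infty)\big)\to\prod B_n\Big/\bigoplus B_n. \]
The second map sends $(c\otimes f)\delta_g$ to $(c\otimes T(\pi)(f)\,\widehat u_{g,\infty})\delta_g$. By Proposition~\ref{covariant} it is a contractive homomorphism, and it preserves the involution in the case of $L$-theory. The third map is the canonical contraction given by the universal property of the projective tensor product.

The first map annihilates $x'$. By exactness, $\psi_*(x')$ comes from $H(\bigoplus B_n)$, which is $\bigoplus H(B_n)$ by Lemma~\ref{density}(1). So for large $n$ the class $\psi_{n*}(x')\in\Phi_C(D^0_n)$ maps to zero in $H(B_n)=\Phi_C(D_n)$. Lemma~\ref{index} gives $x=\chi_*\psi_{n*}(x')=0$. \qed

\section{Construction of the map}\label{construction}

\subsection{Reduction to finite subgroups}

\begin{Prop}\label{vanishing}
Let $(G,\A)$ be admissible, $C$ a $G$-Banach $*$-algebra, and $N$ a weakly contractible separable $G$-$C^*$-algebra. Then $H^G(C\otimes N)=0$.
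\end{Prop}
\begin{proof}
Suppose first that there is a coarse embedding $\varphi$ of $G$ into Hilbert space. We recall a construction from \cite{STY}. The functions
\[ \theta_g(x)=\|\varphi(x^{-1})-\varphi(x^{-1}g)\|^2 \]
are bounded, and $\inf_x\theta_g(x)$ tends to infinity with $g$. Let $Z$ be the state space of the unital $C^*$-subalgebra of $\ell^\infty(G)$ generated by the left translates of all $\theta_g$. It is a metrisable compact convex $G$-space. The function $(z,g)\mapsto z(\theta_g)$ on $Z\rtimes G$ is continuous and proper. It is of conditionally negative type: the defining conditions are closed and convex in $z$, and they hold for evaluations at points of $G$ because
\[ \theta_{g^{-1}g'}(g^{-1}x)=\|\varphi(x^{-1}g)-\varphi(x^{-1}g')\|^2. \]
By (KK3) we have $C(Z)\in\CI$.

By Theorem~\ref{injective}, $H^G(C\otimes N)$ injects into $\Phi_{C\otimes N}(C(Z))$. By Lemma~\ref{homological}, it is thus enough to show that $\Phi_{C\otimes N}(B)=0$ when $B$ is induced from a finite subgroup $F$. Such a $B$ is the $c_0$-sum of ideals $B_x$ with $x\in G/F$. If $T(B)=B\otimes B^\dagger$, then $T(B)$ is the closed sum of the $*$-ideals $B_x\otimes B_y^\dagger+B_y\otimes B_x^\dagger$. They are indexed by the subsets $\{x,y\}\subseteq G/F$ with one or two elements, and these subsets have finite stabilisers. So for either choice of $H$, Lemma~\ref{orbits} expresses $\Phi_{C\otimes N}(B)$ as a sum of groups
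\[ H\big((C\otimes B'\otimes N)\rtimes F'\big), \]
where $F'$ is a finite subgroup and $B'$ is an $F'$-Banach $*$-algebra. Such a group is the value on $N$ of the functor $\Psi_{C\otimes B'}$ for the group $F'$. It vanishes by Lemma~\ref{homological}, since $N$ is zero in $\KK^{F'}$.

Now let $\A=\ell^1$ and $G=\colim G_i$ with $G_i$ coarsely embeddable. Finite subgroups of $G_i$ have finite image in $G$, so $N$ is weakly contractible as a $G_i$-algebra. Hence $H(\ell^1(G_i,C\otimes N))=0$ for all $i$, and Lemma~\ref{density}(1) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem C]
The map $f$ induces a natural transformation $\Psi_C\to\Psi_{C'}$ of functors on $\KK^G$. By Lemma~\ref{orbits}, its value on $C_0(G/F)$ is $H(C\rtimes F)\to H(C'\rtimes F)$, which is invertible by assumption. By (KK2) it is invertible on $P$. The mapping cone of the Dirac morphism is weakly contractible. So by Proposition~\ref{vanishing} both $\Psi_C$ and $\Psi_{C'}$ invert the Dirac morphism. It follows that $\Psi_C(\C)\to\Psi_{C'}(\C)$, which is the map $H^G(C)\to H^G(C')$, is an isomorphism. This holds for both choices of $H$, and we conclude by Lemma~\ref{detect}.
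\end{proof}

\subsection{The proof of Theorem A}
Let $C$ be a separable real hermitian $G$-Banach $*$-algebra, and put $A=C^*(C)$. The maps \eqref{dirac} give a commutative diagram of real Banach $*$-algebras, natural in $C$:
\begin{equation}\label{ladder}
\begin{gathered}
\xymatrix{
\A(G,C)\ar[r]&\A(G,A)\ar[r]\ar[d]&\A(G,A\tmin\calK)\ar[d]&\A(G,A\tmin P)\ar[l]\ar[d]\\
&A\rtimes_rG\ar[r]&(A\tmin\calK)\rtimes_rG&(A\tmin P)\rtimes_rG.\ar[l]}
\end{gathered}
\end{equation}

\begin{Prop}\label{zigzag}
If $(G,\A)$ is admissible, then the three maps in the top row of \eqref{ladder}, the right vertical map and the lower left horizontal map are $KL$-equivalences.
\end{Prop}
\begin{proof}
By Lemma~\ref{detect} we may complexify, and it suffices to obtain isomorphisms on both functors $H$. For the top row we verify the hypothesis of Theorem C.

Matrix algebras over $C^+$ are hermitian \cite{Leptin}. In a hermitian Banach $*$-algebra, the spectral radius is bounded by the greatest $C^*$-seminorm \cite{Ptak}. So $C\to A$ satisfies the hypothesis of Lemma~\ref{density}(2). For finite $F$, the regular representation embeds $(C\rtimes F)^+$ as a closed subalgebra of $M_{|F|}(C^+)$, and it embeds $(A\rtimes F)^+$ isometrically in $M_{|F|}(A^+)$. Hence $C\rtimes F\to A\rtimes F$ satisfies the same hypothesis and is a $KL$-equivalence.

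The maps $A\to A\tmin\calK\leftarrow A\tmin P$ are weak equivalences. On crossed products by finite subgroups they therefore induce isomorphisms on $K_*$. They also induce isomorphisms on $L_*\adj$, which for $C^*$-algebras is naturally isomorphic to $K_*\adj$. This deals with the top row. The lower left map is induced by a $\KK^G$-equivalence, so the same reasoning applies to it.

Finally, by Lemma~\ref{orbits} the natural map $H(\A(G,B))\to H(B\rtimes_rG)$ is invertible when $B$ is induced from a finite subgroup. By Lemma~\ref{homological} it is invertible on all of $\CI$, which contains $A\tmin P$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Proposition~\ref{zigzag}, the top row and the right vertical map of \eqref{ladder} form a natural zig-zag of $KL$-equivalences from $\A(G,C)$ to the $C^*$-algebra $(A\tmin P)\rtimes_rG$. It induces equivalences of $ko$-modules on $k$ and of $L\R$-modules on $L$. We define $\tau$ by transporting the transformation of \cite{LNS} along these equivalences. Then $k\otimes_{ko}L\R\to L$ is an equivalence on $\A(G,C)$ by \eqref{formula}.

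The transformation of \cite{LNS} is natural along the bottom row of \eqref{ladder}, and the lower left map is a $KL$-equivalence. So $\tau$ is compatible with $\A(G,C)\to A\rtimes_rG$.

For uniqueness, note that the top row is induced by a natural zig-zag of maps between separable hermitian coefficient algebras, and that $k$ and $L$ invert it. Hence any natural transformation is determined up to homotopy by its restriction along $C\mapsto A\tmin P$. There it is determined by the compatibility condition, since the right vertical map is a $KL$-equivalence.
\end{proof}

\section{Applications}\label{applications}

\subsection{The $L$-groups}
\begin{proof}[Proof of Theorem B]
For real $C^*$-algebras, the four isomorphisms are \cite[Theorem B]{LNS} and the equivalence $K\adj\simeq L\adj$ is \cite[Theorem C]{LN}. For complex $C^*$-algebras we have $K_n\cong L_n$ by \cite{Karoubi,Miller,Rosenberg}. Apply these results to $(A\tmin P)\rtimes_rG$, which is complex if $C$ is. The zig-zag of Proposition~\ref{zigzag} consists of $*$-homomorphisms, so it respects multiplication by $\eta$ and carries all the statements over to $B$.
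\end{proof}

\subsection{Assembly maps}
\begin{proof}[Proof of Theorem D]
Let $a$ be the composite in the statement, and consider
\[ b\colon L_*(\A(G,\R))\adj\longrightarrow L_*(C^*_r(G;\R))\adj\cong K_*(C_r^*(G;\R))\adj. \]
By Proposition~\ref{zigzag} for $C=\R$ and by (KK2), $b$ is isomorphic, as a map to $K_*(C_r^*(G;\R))\adj$, to the real Baum-Connes map with $2$ inverted. By \cite[Theorem D]{LN}, $b\circ a$ is isomorphic in the same sense to the Davis-L\"uck version of that map.

Over $\C$ the two versions of the assembly map are isomorphic \cite{Kranz}, and they are injective for coarsely embeddable groups \cite[Theorem 6.1]{STY}. After inverting $2$, each real version is the restriction of the corresponding complex one to the invariants of complex conjugation. Thus $b$ and $b\circ a$ are injective and have the same image. Hence $a$ is an isomorphism.
\end{proof}

\begin{Rmk}
The proof shows that for coarsely embeddable groups the completion map of \cite{LN} is the composite of two maps,
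\[ L_*(\R G)\adj\longrightarrow L_*(\ell^1(G,\R))\adj\longrightarrow L_*(C^*_r(G;\R))\adj, \]
of which the first is surjective and the second is injective. The kernel of the first is isomorphic to the cokernel of the Farrell-Jones map with $2$ inverted. The cokernel of the second is isomorphic to that of the real Baum-Connes map with $2$ inverted. So for these groups the completion conjecture of \cite{LN} holds if and only if both of these conjectures hold after inverting $2$.
\end{Rmk}

\end{document}
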